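# Sharp Limits on Backscattering in the Dynamics of Two Granules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the collision of two equal granules subject to friction, for any convex contact force and any pair of friction coefficients. With kinetic friction we solve the problem by quadratures and find the exact set of possible outcomes. If the first granule leaves backward with speed $b$ and the second forward with speed $f$, in units of the impact speed, then $(b+f)^2+8b^2/\pi^2\le 1$, and every such pair occurs for some Hertz exponent. With hydrodynamic friction we show that separation always entails backscattering, and that $b\le 1/8$ whenever the first granule is damped at least as strongly as the second. The linear contact is extremal in both cases.

## I. Introduction

An impact on a row of granules produces a forward pulse [1] and a backward signal carried by ejected granules [2]. Narrow pulses are often analyzed one binary collision at a time [3]. Two frictionless equal granules simply exchange velocities, so any backscattering in such a collision is an effect of friction.

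Rosas, Buceta, and Lindenberg [4] identified this effect for the Hertz force $F=\delta^{n-1}$, where $\delta$ is the overlap. Their analytic results are for $n=2$ and cover three situations: kinetic friction on the second granule only, weak kinetic friction on the first only, and nearly equal hydrodynamic frictions. They treated spheres ($n=5/2$) and general kinetic frictions numerically. An approximate theory for chains with weak uniform drag followed [5].

Other analytic work on binary collisions mostly places the dissipation in the contact. It includes expansions for viscoelastic granules [6,7], exactly solvable damping laws [8,9], and quadratures for a body striking a fixed obstacle with dry friction [10]. Dissipation in the contact conserves momentum and cannot backscatter one of two equal granules. We know of no result for the model of Ref. [4] that holds for general contact laws and frictions, nor of any determination of how strong the backscattering can be. We provide both here.

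We use units in which the masses and the impact speed equal one (Appendix A). At $t=0$ the granules touch, with $x_1=x_2=0$, $v_1=1$, and $v_2=0$. They repel with a force $F(\delta)$ when $\delta=x_1-x_2>0$. We assume only that $F$ is convex and continuously differentiable on $[0,\infty)$, with $F(0)=0$ and $F>0$ for $\delta>0$. This includes all Hertz laws with $n\ge2$. The potential $U=\int_0^\delta F$ then satisfies

$$
F^2\le 2UF',\qquad \sqrt U \text{ is convex},\qquad \delta F\ge 2U. \tag{1}
$$

The first relation follows from $F^2=2\int_0^\delta FF'$, and each implies the next.

If the overlap first returns to zero at a finite time $T$, we write

$$
b=-v_1(T),\qquad f=v_2(T),\qquad \varepsilon=b+f,
$$

so that $\varepsilon$ is the coefficient of restitution. We call the collision *two-way* if $b>0$ and $f>0$, that is, if there is both backscattering and propagation.

Section II treats kinetic friction and Sec. III hydrodynamic friction. The principal results are Eqs. (14) and (21). Section IV collects our conclusions and the questions left open.

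## II. Two Granules with Kinetic Friction

A moving granule $i$ feels a force of magnitude $\eta_i$ opposing its velocity. A granule at rest stays at rest while $F\le\eta_i$. We first solve the problem for arbitrary $\eta_1,\eta_2\ge0$, then examine the two extremes of frictional disorder, and finally show that one of these extremes bounds every other case.

Let $\Sigma=\eta_1+\eta_2>0$. For a force level $\eta$ we define

$$
a=F^{-1}(\eta),\qquad W(\eta)=\eta a-U(a)=\int_0^\eta F^{-1}(g)\,dg .
$$

For the Hertz law, $W=(1-1/n)\,\eta^{n/(n-1)}$.

### A. Stages of the Collision

In the first stage only the first granule moves. The second starts when $\delta=a_2\equiv F^{-1}(\eta_2)$, at which point the first has speed $w$, with

$$
w^2=1-2U(a_2)-2\eta_1a_2 . \tag{2}
$$

If the right side is not positive, the second granule never moves.

In the second stage both granules move forward. Then $\ddot\delta=-2F-\eta_1+\eta_2$, and $v_1+v_2$ decreases at the rate $\Sigma$. The relative speed $\sigma=|\dot\delta|$ is given by

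$$
\sigma(\delta)^2=w^2-\int_{a_2}^{\delta}\left(4F+2\eta_1-2\eta_2\right)d\delta' ,
$$

and it vanishes at the maximum overlap $\hat\delta$. Define

$$
p(\delta)=\int_{a_2}^{\delta}\frac{F-\eta_2}{\sigma}\,d\delta',\qquad 
\tau(\delta)=\int_\delta^{\hat\delta}\frac{d\delta'}{\sigma}.
$$

The second granule accelerates as long as $\delta>a_2$. When a given overlap is passed during compression, $v_2=p$ and $v_1=p+\sigma>0$. The same overlap is passed again a time $2\tau$ later, with $v_1+v_2=2p+\sigma-2\Sigma\tau$ and $v_1-v_2=-\sigma$. At that moment $v_1=p-\Sigma\tau$.

Since $p$ increases from zero and $\tau$ decreases to zero, the first granule always stops during decompression, at the unique overlap $\delta_*\in(a_2,\hat\delta)$ for which

$$
p(\delta_*)=\Sigma\,\tau(\delta_*). \tag{3}
$$

The second granule then has velocity $u=\sigma(\delta_*)>0$.

In the third stage the granules move in opposite directions, and $\ddot\delta=\Sigma-2F$. Matching the relative speed, now called $s$, to $u$ at $\delta_*$ gives

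$$
s(\delta)^2=\varepsilon^2+2\Sigma\delta-4U(\delta),\qquad 
\varepsilon^2=1-2W(\eta_2)-4\eta_1\delta_* . \tag{4}
$$

If this stage lasts until separation, then

$$
b=\int_0^{\delta_*}\frac{F-\eta_1}{s}\,d\delta,\qquad f=\varepsilon-b. \tag{5}
$$

*The collision is two-way if and only if the quantities defined by Eqs. (2)–(5) satisfy $w^2>0$, $\varepsilon^2>0$, and $0<b<\varepsilon$.*

To prove sufficiency, note that $s^2$ is concave and positive at $0$ and $\delta_*$. The third-stage equations therefore take $\delta$ monotonically to zero. The functions $-v_1$ and $v_2$ have decreasing derivatives $F-\eta_1$ and $F-\eta_2$, so they are concave in time. They run from $0$ to $b$ and from $u$ to $f$, and hence are positive in between, as was assumed.

For necessity, suppose that the first granule fails to reverse, or that either granule halts during the third stage. At that instant $F$ does not exceed that granule's friction. The overlap cannot grow again, so the granule remains at rest.

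For $n=2$ the solution is elementary for all frictions. Here $w^2=1-\eta_2^2-2\eta_1\eta_2$. At time $\sqrt2\,\theta$ into the second stage, $v_1=w\cos^2\theta-\Sigma(\theta+\sin\theta\cos\theta)/\sqrt2$. The stage thus ends at the root $\theta\in(0,\pi/2)$ of $\theta\sec^2\theta+\tan\theta=\sqrt2\,w/\Sigma$, and

$$
\begin{gathered}
\delta_*=\eta_2+\Sigma\theta\tan\theta,\qquad u=w-\sqrt2\,\Sigma\theta,\qquad \varepsilon^2=1-\eta_2^2-4\eta_1\delta_*,\\
2b=\varepsilon-u-\frac{\eta_1-\eta_2}{\sqrt2}\left[\arctan\frac{2\delta_*-\Sigma}{\sqrt2\,u}+\arctan\frac{\Sigma}{\sqrt2\,\varepsilon}\right].
\end{gathered}\tag{6}
$$

The bracket is $\sqrt2$ times the duration of the third stage.

### B. Frictionless First Granule

Let $\eta_1=0$ and $\eta_2=\eta$. Then $\sigma=s$ and $\varepsilon^2=1-2W(\eta)$. Equations (3) and (5) combine into $b=B(\eta,\varepsilon)$, where

$$
B(\eta,\varepsilon)=\int_0^{\delta_m}\frac{\min\{F(\delta),\eta\}}{\sqrt{\varepsilon^2+2\eta\delta-4U(\delta)}}\,d\delta \tag{7}
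$$

and $\delta_m$ is the positive zero of the radicand. It is useful to regard $\eta$ and $\varepsilon$ as independent positive arguments. Set

$$
r=\sqrt{U(a)},\qquad \lambda=\frac{\eta a}{2U(a)}\ge1,
$$

so that $W=(2\lambda-1)r^2$. For the Hertz law, $\lambda=n/2$. In Appendix B we prove that, for every convex $F$,

$$
B(\eta,\varepsilon)\le\frac{\pi r}{2}\left(3-\frac{2}{\sqrt\lambda}\right)\le\frac\pi2\sqrt{W(\eta)}, \tag{8}
$$

$$
\partial B/\partial\varepsilon\le0. \tag{9}
$$

The two ends of Eq. (8) are equal exactly when $F$ is linear on $[0,\delta_m]$.

These properties settle the qualitative behavior for every Hertz exponent. Rescaling $\delta$ in Eq. (7) gives $B=\sqrt W\,g_n(\varepsilon/\sqrt W)$, where $g_n$ is positive and, by Eq. (9), nonincreasing. As $\eta$ grows, $W$ increases and $\varepsilon$ decreases. Hence $db/d\eta>0$ and $df/d\eta<0$.

Moreover, $f\to1$ as $\eta\to0$, while $\varepsilon-B$ is negative as $W\to1/2$. The collision is therefore two-way on a single interval $0<\eta<\eta_c(n)$. For $n=2$ we recover $\eta_c=(1+\pi^2/8)^{-1/2}$ [4].

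The fraction of the energy that survives the collision is $b^2+f^2$. It tends to one as $\eta\to0$ and is smaller than one for $\eta>0$. At $\eta_c$, where $f=0$, its derivative is $2b\,db/d\eta>0$. It thus has an interior minimum *for every $n\ge2$*, as was found for $n=2$ and observed numerically for $n=5/2$ in Ref. [4].

Finally, at $\eta_c$ Eq. (8) gives $0<1-2W=b^2\le 9\pi^2W/[4(n-1)]$. Consequently $W(\eta_c)\to1/2$, and

$$
\lim_{n\to\infty}\eta_c(n)=\tfrac12 . \tag{10}
$$

Reference [4] anticipated that the interval would close in the hard-sphere limit. In the scaled variables it stays open, because the force tends to a wall at $\delta=1$ and the overlap still lasts a finite time. What vanishes in this limit is $b$.

### C. Frictionless Second Granule

Weak friction always produces a two-way collision, wherever it acts. As $\Sigma\to0$, Eq. (3) forces $\delta_*\to0$, so $\tau(\delta_*)\to T_0/2$, where $T_0$ is the frictionless collision time. Below $\delta_*$ both $s$ and $\sigma$ tend to one. Both $b$ and $p(\delta_*)$ therefore equal $U(\delta_*)[1+o(1)]+O(\Sigma\delta_*)$, and Eq. (3) yields

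$$
b=\tfrac12(\eta_1+\eta_2)\,T_0\,[1+o(1)]. \tag{11}
$$

To leading order the two frictions are equally effective.

Beyond leading order they are not. Take $\eta_1=\eta$ and $\eta_2=0$. A two-way collision requires $\delta_*>a$ and $\varepsilon^2=1-4\eta\delta_*>0$, so $\eta a<1/4$.

Now place a friction with $\eta a\le1/4$ on the second granule instead. Then $w^2\ge\varepsilon^2=1-2W>1/2$. Since $3-2/\sqrt\lambda\le 9\sqrt\lambda/8$, Eq. (8) gives

$$
b\le\frac{9\pi}{16}\sqrt{\frac{\eta a}{2}}<0.63<\varepsilon .
$$

Denoting by $I_i$ the set of frictions on granule $i$ alone that give a two-way collision, we conclude that

$$
I_1\subset\{\eta:\eta F^{-1}(\eta)<\tfrac14\}\subsetneq I_2 \tag{12}
$$

for every convex force. The asymmetry reported in Ref. [4] is therefore general.

So is the nonmonotonic dependence of $b$ on $\eta_1$. For $\eta_2=0$ the sum $v_1+v_2$ increases in the third stage, so $f-b>u>0$. The interval of $I_1$ that begins at zero can thus end only where $b$ returns to zero, and $b$ has a maximum inside it. For $n=2$, Eq. (6) gives $b\approx0.03$ at $\eta_1=0.09$ and $b\approx0$ at $\eta_1=0.22$. These agree with the peak value and the threshold found in Ref. [4].

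### D. Friction on Both Granules

We now show that every two-way collision obeys

$$
b\le\frac\pi2\sqrt{W(\eta_1+\eta_2)}, \tag{13}
$$

with strict inequality if $\eta_1>0$. The starting point is that $s$ in Eq. (4) is the square root that appears in $B(\Sigma,\varepsilon)$. Also, $b\le\int_0^{\delta_*}(F/s)\,d\delta$, strictly if $\eta_1>0$.

Let $\tilde a=F^{-1}(\Sigma)$. If $\delta_*\le\tilde a$, this integral is at most $B(\Sigma,\varepsilon)$, and Eq. (13) follows from Eq. (8).

Suppose then that $\delta_*>\tilde a$. For $\tilde a<\delta<\delta_*$ put $q=F(\delta)-\Sigma>0$. We have

$$
s^2=u^2+\int_\delta^{\delta_*}(4F-2\Sigma)\,d\delta',\qquad \sigma^2=s^2+4\eta_1(\delta_*-\delta).
$$

The integrand is at least $4q$, so $\sigma^2\le(1+\eta_1/q)s^2$ and hence $\sigma\le(1+\eta_1/q)s$. Because $F-\eta_2=q+\eta_1$, this says that $(F-\Sigma)/s\le(F-\eta_2)/\sigma$. Integrating and using Eq. (3), we obtain

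$$
\int_0^{\delta_*}\frac Fs\,d\delta\le\int_0^{\delta_*}\frac{\min\{F,\Sigma\}}{s}\,d\delta+\Sigma\,\tau(\delta_*).
$$

Here $\tau(\delta_*)$ is the time needed to brake from speed $u$ under the deceleration $2F-\Sigma+2\eta_1$. This deceleration starts at or above $D_0=2F(\delta_*)-\Sigma$ and has slope at least $\omega^2=2F'(\delta_*)$. By Eq. (B1), $\tau(\delta_*)\le\omega^{-1}\arctan(\omega u/D_0)$.

The last expression is exactly $\int_{\delta_*}^{\delta_m}d\delta/s$ for the force obtained by continuing $F$ along its tangent beyond $\delta_*$. Thus $b$ is at most $B(\Sigma,\varepsilon)$ evaluated for this modified force. The modified force is convex and coincides with $F$ on $[0,\tilde a]$, so it has the same $r$, $\lambda$, and $W(\Sigma)$. Equation (8) again gives Eq. (13).

It remains to eliminate the frictions. In a two-way collision $F(\delta_*)$ exceeds both $\eta_1$ and $\eta_2$. Hence $\Sigma<2F(\delta_*)\le F(2\delta_*)$, so $\tilde a<2\delta_*$ and

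$$
2W(\Sigma)\le2W(\eta_2)+2\eta_1\tilde a\le2W(\eta_2)+4\eta_1\delta_*=1-\varepsilon^2 .
$$

Together with Eq. (13), this proves our first principal result. *For every convex contact force and every pair of kinetic frictions, a two-way collision satisfies*

$$
\boxed{\,(b+f)^2+\frac{8}{\pi^2}\,b^2\le1\,} \tag{14}
$$

*Equality holds if and only if $\eta_1=0$ and $F$ is linear over the overlaps reached.* In particular,

$$
b<\frac{\pi}{\sqrt{\pi^2+8}}=0.743\ldots,
$$

and this value is approached for $n=2$, $\eta_1=0$, and $\eta_2\to\eta_c$. For Hertz laws the middle term of Eq. (8) also gives $b\le3\pi/\sqrt{8(n-1)}$, uniformly in both frictions.

*Conversely, every pair $b,f>0$ satisfying Eq. (14) is the outcome of a collision.* Fix $\varepsilon=b+f<1$ and take $\eta_1=0$. For each Hertz exponent choose $\eta_2$ so that $2W(\eta_2)=1-\varepsilon^2$. Then $B(\eta_2,\varepsilon)$ is continuous in $n$. At $n=2$ it equals $\pi\sqrt{(1-\varepsilon^2)/8}\ge b$, and by Eq. (8) it tends to zero as $n\to\infty$. It therefore equals $b$ for some $n$. Since $0<b<\varepsilon$, the criterion of Sec. II A is met.

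## III. Two Granules with Hydrodynamic Friction

The equations of motion are now

$$
\dot v_1=-\gamma_1v_1-F,\qquad \dot v_2=-\gamma_2v_2+F, \tag{15}
$$

with $\gamma_i\ge0$ and $\Gamma=\gamma_1+\gamma_2>0$. We do not solve them in general, but derive two exact identities that control the outcome.

### A. Direction of Motion

For $Z=v_1v_2-U(\delta)$, Eq. (15) gives $\dot Z=-\Gamma(Z+U)$ with $Z(0)=0$. If the granules separate, it follows that

$$
bf=\Gamma\int_0^Te^{-\Gamma(T-t)}\,U(\delta(t))\,dt>0 . \tag{16}
$$

The second of Eqs. (15) shows that $v_2>0$ for $0<t\le T$. Thus *every collision that ends is two-way*, whatever the frictions.

The conclusion about the first granule extends to a chain with arbitrary frictional disorder. Suppose the rest of the chain pushes back on the second granule with a force $G(t)\ge0$. Then $\dot Z=-\Gamma(Z+U)-Gv_1$.

Assume that the first contact opens at time $T$ with $v_1(T)\ge0$. Since $e^{\gamma_1t}v_1$ decreases, $v_1>0$ at all earlier times, and hence $Z(T)<0$. But $v_2\ge v_1$ when the contact opens, so $Z(T)\ge0$, a contradiction. The first granule of the chain therefore moves backward if it detaches.

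### B. Size of the Backscattering

Let $n\ge2$ be any number such that $\delta F\ge nU$. One may always take $n=2$, and for a Hertz law one may take its exponent. Define

$$
\gamma=\frac\Gamma2,\quad \mu=\frac{\gamma_1-\gamma_2}{2},\quad \kappa=\frac4{n+2},\quad \nu=2-\kappa,\quad c=\frac{\kappa(\nu-1)\gamma^2}{2}\ge0 .
$$

With $S=v_1+v_2$ and $R=S+\mu\delta$, Eq. (15) becomes

$$
\ddot\delta=-2F-\gamma\dot\delta-\mu S,\qquad \dot R=-\gamma S .
$$

We construct a functional in the spirit of Pohozaev's identity [11],

$$
H=\dot\delta^2+4U+\kappa\gamma\,\delta\dot\delta+2\mu\delta S+(\mu^2-c)\delta^2 .
$$

Differentiation gives

$$
\dot H=-\nu\gamma\dot\delta^2-\kappa\nu\gamma^2\delta\dot\delta-2\kappa\gamma\,\delta F-(2+\kappa)\gamma\mu\,\delta S .
$$

Using $2\nu=\kappa n$, we find

$$
\dot H+\nu\gamma H=-2\kappa\gamma(\delta F-nU)-\nu\gamma c\,\delta^2+\gamma\mu\delta\,(\nu R-2\kappa S). \tag{17}
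$$

Now assume $\gamma_1\ge\gamma_2$. Then $\dot S=-\gamma_1S+2\mu v_2$ shows that $S>0$ during the collision. Hence $R\ge S>0$, and $R$ decreases from one. Subtracting the identity $\frac{d}{dt}R^\nu+\nu\gamma R^\nu=\nu\gamma\mu\,\delta R^{\nu-1}$ from Eq. (17) gives

$$
\begin{aligned}
e^{-\nu\gamma t}\frac{d}{dt}\left[e^{\nu\gamma t}(H-R^\nu)\right]={}&-2\kappa\gamma(\delta F-nU)-\nu\gamma c\,\delta^2\\
&-\gamma\mu\delta\left[2\kappa S+\nu\left(R^{\nu-1}-R\right)\right].
\end{aligned}\tag{18}
$$

Every term on the right is nonpositive, because $1\le\nu<2$ and $0<R\le1$. Initially $H=R=1$. At separation $H=\varepsilon^2$ and $R=f-b$. Therefore $\varepsilon^2\le(f-b)^\nu$, that is,

$$
(b+f)^{1+2/n}\le f-b . \tag{19}
$$

Equivalently, $2b\le\varepsilon-\varepsilon^{1+2/n}$. Maximizing over $\varepsilon$ gives

$$
b\le\frac1{n+2}\left(\frac n{n+2}\right)^{n/2}, \tag{20}
$$

which is below $0.107$ for spheres. Taking $n=2$ yields our second principal result. *For every convex contact force and all $\gamma_1\ge\gamma_2$,*

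$$
\boxed{\,(b+f)^2\le f-b,\qquad b\le\tfrac18\,} \tag{21}
$$

By Eq. (18), the first inequality is an equality exactly when $\gamma_1=\gamma_2$ and $F$ is linear over the overlaps reached. For $F=\delta$ one then has $\varepsilon=\exp(-\pi\gamma/\sqrt{8-\gamma^2})$ [4]. The value $b=1/8$ is attained at $\varepsilon=1/2$, that is, at

$$
\gamma=\frac{\sqrt8\,\ln2}{\sqrt{\pi^2+\ln^22}}=0.609\ldots
$$

For Hertz laws with equal frictions, only the term containing $c$ survives in Eq. (18). Equation (19) then holds as an equality up to a relative error $O(\gamma^3)$.

The condition $\gamma_1\ge\gamma_2$ cannot be dropped. For $F=\delta$ we have $\kappa=\nu=1$ and $c=0$, and Eq. (18) holds for either sign of $\mu$, with right side $-\gamma\mu\delta(1+S-\mu\delta)$. This is positive for $\mu<0$, since $|v_1|\le1$ and $v_2>0$. Thus for the linear contact *$f-b-(b+f)^2$ has the sign of $\gamma_1-\gamma_2$*. The outgoing velocities alone reveal which granule is more strongly damped.

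### C. Condition for Separation

For $F=\delta$ we can decide exactly when the collision ends. Up to separation, $\delta(t)$ is the inverse Laplace transform of

$$
\frac{z+\gamma_2}{P(z)},\qquad P(z)=z(z+\gamma_1)(z+\gamma_2)+2z+\Gamma .
$$

Positivity of such third-order responses is a classical question in control theory [12]. Here a direct argument suffices. Since $P(-\max\gamma_i)=-2|\mu|$ and $P(-\gamma)=\gamma\mu^2$, there is a real root in $[-\max\gamma_i,-\gamma]$.

If the other two roots are complex, their real part is at least $-\gamma/2$, because the three roots sum to $-2\gamma$. They dominate at long times and have nonzero residues. Hence $\delta$ changes sign and the granules separate.

If all roots are real, at least one of them, $z_0$, satisfies $z_0\ge-\gamma_2$. For $\gamma_2\ge\gamma_1$ the root already found does so. For $\gamma_1>\gamma_2$, write

$$
P(\zeta-\gamma_2)=\zeta^3+(2\mu-\gamma_2)\zeta^2+(2-2\mu\gamma_2)\zeta+2\mu .
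$$

If this cubic had three negative roots, its two middle coefficients would be positive. By the inequality of arithmetic and harmonic means, their product would be at least $18\mu$. That product is at most $4\mu$, so $z_0$ exists.

Now $(z+\gamma_2)/(z-z_0)=1+(z_0+\gamma_2)/(z-z_0)$ is the transform of a positive measure. The two remaining factors are transforms of real exponentials. Their convolution $\delta(t)$ is positive for all $t>0$, and the granules never separate.

The collision therefore ends, and is two-way, if and only if the discriminant of $P$ is negative:

$$
\Gamma^2Q^2+18\Gamma^2Q-4Q^3-4\Gamma^4-27\Gamma^2<0,\qquad Q=\gamma_1\gamma_2+2 . \tag{22}
$$

For equal frictions this reduces to the condition $\gamma^2<8$ of Ref. [4]. It always holds if either granule is frictionless. In contrast with Eq. (12), it is symmetric in the two granules.

## IV. Summary and Outlook

For kinetic friction we have solved the two-granule collision for every convex contact force and every pair of friction coefficients. The possible two-way outcomes are exactly the pairs $b,f>0$ that satisfy Eq. (14). Neither a stiffening contact nor friction on the first granule can take the outcome outside the ellipse traced by a linear contact with friction on the second granule alone. The nonmonotonic energy and backscattering curves of Ref. [4] occur for every Hertz exponent $n\ge2$, and the asymmetry between the granules holds for every convex force.

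For hydrodynamic friction, separation always produces backscattering and propagation together. When the first granule is damped at least as strongly as the second, it recoils with at most one eighth of the impact speed, and this bound is attained.

Two hydrodynamic questions remain open. We have not found the sharp boundary of the outcomes when $\gamma_2>\gamma_1$, and our exact separation criterion is restricted to the linear contact. For chains, Sec. III A fixes the direction of the first granule. It would be useful to have bounds on its speed and corresponding results for the granules ejected after it.

## Appendix A: Scaling

Let $m$ be the mass, $v_0$ the impact speed, and $A$ any length. We measure displacements in units of $A$, times in units of $A/v_0$, and forces in units of $mv_0^2/A$. A kinetic friction force $\Phi_i$ becomes $\eta_i=\Phi_iA/mv_0^2$, and a drag coefficient $\tilde\gamma_i$ becomes $\gamma_i=\tilde\gamma_iA/mv_0$. Convexity of the contact force is unaffected. For a Hertz force with prefactor $k$, the choice $A=(mv_0^2/k)^{1/n}$ gives $F=\delta^{n-1}$, as in Ref. [4].

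## Appendix B: Estimates of the Backscattering Integral

We compare the motion with that of a linear oscillator and use $\sqrt U$ as a coordinate. Both devices are standard for nonlinear oscillators; see Ref. [13] for comparisons of periods and Ref. [9] for a recent use of the energy coordinate in contact dynamics.

*Braking time.* Consider a body with initial speed $u$ and a position-dependent deceleration $D$. Suppose $D$ starts at or above $D_0>0$ and has slope $D'\ge\omega^2$. When the speed is $v$, put $E=u^2-v^2$. Then $d(D^2)/dE=D'$, so $D^2\ge D_0^2+\omega^2E$. The stopping time obeys

$$
\int_0^u\frac{dv}{D}\le\frac1\omega\arctan\frac{\omega u}{D_0}, \tag{B1}
$$

with equality exactly when $D$ starts at $D_0$ and has constant slope $\omega^2$.

*Proof of Eq. (8).* Let $s$ be the square root in Eq. (7), and put

$$
w=s(a),\qquad y=w/r,\qquad d=4(\lambda-1).
$$

Then $w^2=\varepsilon^2+r^2d$, so $0\le d<y^2$. Write $B=B_++B_-$, where the two terms come from $\delta>a$ and $\delta<a$.

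The term $B_+$ is $\eta$ times the braking time from speed $w$ under $D=2F-\eta$. Here $D_0=\eta$, and $D'\ge2F'(a)\ge\eta^2/r^2$ by Eq. (1). Hence

$$
B_+\le r\arctan y . \tag{B2}
$$

For $\delta<a$, set $U=r^2x^2$ with $0\le x\le1$. The convex function $\sqrt U$ lies above its tangent at $a$ and below its chord, so

$$
2r^2(1-x)/\eta\le a-\delta\le a(1-x).
$$

Since $s^2=w^2-2\eta(a-\delta)+4r^2(1-x^2)$, it follows that

$$
y^2-d(1-x)+4x(1-x)\le s^2/r^2\le y^2+4x(1-x). \tag{B3}
$$

Thus $B_-=\int_0^1(2r^2x/s)\,dx\le rJ(d)$, where

$$
J(\xi)=\int_0^1\frac{2x\,dx}{\sqrt{y^2-\xi(1-x)+4x(1-x)}},\qquad J(0)=\frac\pi2-\arctan y .
$$

For $0\le\xi\le y^2$ the radicand is at least $(4+\xi)x(1-x)$. Therefore

$$
J'(\xi)\le\frac{1}{(4+\xi)^{3/2}}\int_0^1\frac{dx}{\sqrt{x(1-x)}}=\frac{\pi}{(4+\xi)^{3/2}} .
$$

Integration gives $J(d)\le J(0)+\pi(1-\lambda^{-1/2})$. Adding Eq. (B2) proves the first inequality in Eq. (8).

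The second inequality is $3-2\lambda^{-1/2}\le\sqrt{2\lambda-1}$. Its two sides agree at $\lambda=1$. For $\lambda>1$ the left side has the smaller derivative, because $\lambda^3>2\lambda-1$.

Equality throughout Eq. (8) requires $\lambda=1$, which makes $F$ linear on $[0,a]$. It also requires equality in Eq. (B2), which continues the same straight line to $\delta_m$. Conversely, every step is an equality for a linear force.

*Proof of Eq. (9).* At fixed $\eta$, $w$ increases with $\varepsilon$, so we may differentiate with respect to $w$. The upper bound in Eq. (B3) gives

$$
\frac{\partial B_-}{\partial w}=-w\int_0^1\frac{2r^2x\,dx}{s^3}\le-y\int_0^1\frac{2x\,dx}{[y^2+4x(1-x)]^{3/2}}=-\frac1{1+y^2}.
$$

For $B_+$, write $D^2=\eta^2+K(E)$ with $E=w^2-v^2$. The function $K$ does not depend on $w$ and vanishes at zero. Its derivative $2F'$ is nondecreasing and at least $\eta^2/r^2$. Hence $\eta^2E/r^2\le K\le EK'$. Substituting $v=w\cos\varphi$, so that $E=w^2\sin^2\varphi$, we have

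$$
B_+=\int_0^{\pi/2}\frac{\eta\,w\sin\varphi}{\sqrt{\eta^2+K}}\,d\varphi .
$$

Its derivative satisfies

$$
\frac{\partial B_+}{\partial w}=\int_0^{\pi/2}\frac{\eta\,(\eta^2+K-EK')\sin\varphi}{(\eta^2+K)^{3/2}}\,d\varphi
\le\int_0^{\pi/2}\frac{\sin\varphi\,d\varphi}{(1+y^2\sin^2\varphi)^{3/2}}=\frac1{1+y^2}.
$$

The sum of the two derivatives is nonpositive, which proves Eq. (9).
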